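\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\Res}{Res}

\title{The Askey-Wilson function transform in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Askey-Wilson function transform, Koornwinder polynomial, double affine
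Hecke algebra, basic hypergeometric function, Cherednik-Opdam transform,
inversion formula, Plancherel theorem, duality}

\begin{abstract}
We prove the Plancherel theorem for the Askey-Wilson function transform in
arbitrary rank. This is a $q$-analogue, for $0<q<1$, of the hypergeometric
Fourier transform of type $BC_n$. Its kernel is the basic hypergeometric
function which continues the Koornwinder polynomials in their degree. The
transform is self-dual. Its spectrum has components of every dimension
$0,\ldots,n$, including an infinite discrete series, and all Plancherel weights
are residues of one explicit function. For generic parameters we also prove a
Paley-Wiener theorem and an inversion formula for the non-symmetric transform,
which is a $q$-analogue of the Cherednik-Opdam transform.
\end{abstract}

\maketitle

\section{Introduction}

Opdam \cite{O} proved the inversion and Plancherel formulas for the
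hypergeometric Fourier transform attached to a root system. His theory contains
the spherical transform on Riemannian symmetric spaces of non-compact type, and
it has a compact counterpart in which the kernels are Jacobi polynomials. The
$q$-analogue of the compact theory is well understood. For the affine root
system of type $C^\vee C_n$ it is the theory of the Koornwinder \cite{Ko}
polynomials, which Noumi \cite{N}, Sahi \cite{Sa} and Stokman \cite{S2} derived
from the double affine Hecke algebra. In \cite{S2} the polynomial transform is
inverted by a method of Cherednik \cite{C1}, and it is proposed that this
method should also lead to $q$-analogues of the non-compact transform.

In rank one this has been achieved. Koelink and Stokman \cite{KS1} proved the
Plancherel theorem for the Askey-Wilson function transform, which arises as a
spherical transform on the quantum $SU(1,1)$ group \cite{KS2}. In higher rank
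the kernel is known. It was constructed by Cherednik \cite{C2} for reduced root
systems and by Stokman \cite{S3} for type $C^\vee C_n$, and its $c$-function
expansion was found in \cite{S4}. There are also algebraic transforms between
spaces of polynomials multiplied by Gaussians \cite{C2}, \cite{S3}. The
$L^2$-theory of \cite{S3} is confined to rank one however, and to our knowledge
its extension to several variables has remained open. The Plancherel theorems
of \cite{BDKK} and \cite{BK} concern the hyperbolic regime in type $A$, where
both the kernel and the measure are different.

In this paper we carry out this extension, for all ranks and for the whole
parameter domain of \cite{KS1}. The measure is obtained by dividing
Koornwinder's weight function by a product of theta functions, and by adding to
the integral over the compact torus the residues along infinitely many strings
of poles. We show that the basic hypergeometric function is, up to an explicit
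constant, the kernel of a unitary operator from the resulting $L^2$-space onto
the same space with dual parameters (theorem \ref{plancherel}). This gives the
joint spectral resolution of the Koornwinder-van Diejen difference operators on
a non-compact domain. We deduce it from a Paley-Wiener theorem and an inversion
formula for the non-symmetric transform (theorem \ref{inversion}). The latter
two results are proved for generic parameters, while the Plancherel theorem
holds without this restriction.

The rank one proofs use either a Wronskian calculation \cite{KS1}, or two
cyclic modules on which the transform can be computed explicitly \cite{S3}. We
work instead with a space of analytic functions which decay along the strings.
The main new ingredient is a polynomial bound for the normalized kernel when
both of its arguments tend to infinity along strings (theorem \ref{growth}). It
holds because each term of the $c$-function expansion that could violate it is
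cancelled, either by a zero of the $c$-function or by a zero of a theta
function. The second ingredient is a sequence of analytic cut-off functions,
which turn our measure into orthogonality measures for Koornwinder polynomials.
With these two tools the method of \cite{C1} and \cite{S2} applies, and the
Plancherel constant follows from Gustafson's \cite{G} integral.

Besides standard facts on the double affine Hecke algebra we use two results of
Stokman, which are stated as theorem \ref{kmeasure} and theorem \ref{kernel}.

\section{The double affine Hecke algebra}

In this section we fix the parameters and collect the algebraic facts that we
need. We follow \cite{S2}, except that we write $t$ for the parameter $t^2$ of
that paper and that we relabel the four Askey-Wilson parameters.

Let $n\geq 2$. The Weyl group $W$ of type $C_n$ acts on $(\CC^\times)^n$ by
permuting and inverting the coordinates. We write $\cO$ for the holomorphic
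functions on $(\CC^\times)^n$ and $\cA$ for the Laurent polynomials. Let
$\Lambda^+\subset\ZZ^n$ be the set of partitions, let
$m_\lambda=\sum_{\mu\in W\lambda}x^\mu$, and let
$\omega_r=\epsilon_1+\cdots+\epsilon_r$. Points are multiplied coordinatewise,
and $(\tau(\mu)f)(x)=f(q^\mu x)$. We abbreviate
$(z)_\infty=\prod_{j\geq0}(1-q^jz)$ and $\theta(z)=(z)_\infty(q/z)_\infty$.
Several arguments denote a product. We have
\begin{equation}\label{theta}
\theta(q/z)=\theta(z),\qquad \theta(q^{-N}z)=(-z)^Nq^{-N(N+1)/2}\theta(z).
\end{equation}
Finally we put
\[
\Pi_u(x)=\prod_{i=1}^n(ux_i,u/x_i)_\infty,\qquad
\vartheta_u(x)=\Pi_u(x)\Pi_{q/u}(x)=\prod_{i=1}^n\theta(ux_i,u/x_i).
\]

\begin{Def}
The parameters $(q,t,a,b,c,d,e)$ are called admissible if
\[
0<q,t<1,\qquad a\geq b\geq c\geq d>0,\qquad ab<1,\qquad e<0.
\]
They are called generic if they are furthermore algebraically independent over
$\mathbb{Q}$. We write $\ba=(a,b,c,d)$ and $\sigma=\sqrt{abcd}$. The dual
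parameters have the same $q$ and $t$, and
\begin{equation}\label{dual}
\tilde\ba=(\tilde a,\tilde b,\tilde c,\tilde d)=
\Bigl(\frac{\sigma}{d},\frac{\sigma}{c},\frac{\sigma}{b},\frac{\sigma}{a}\Bigr),
\qquad \tilde e=\frac{q}{\sigma t^{n-1}e}.
\end{equation}
\end{Def}

Duality is an involution. It preserves admissibility, genericity and $\sigma$,
and it permutes the six products $ab,ac,\ldots,cd$. A tilde always refers to
the dual parameters. Almost all admissible parameters are generic. {\it Up to
section 7 the parameters are generic, unless we state otherwise.}

Let $s_i$ ($1\leq i<n$) interchange $x_i$ and $x_{i+1}$, let $s_n$ invert
$x_n$, and let $s_0$ replace $x_1$ by $q/x_1$. Put
\[
v_0=\frac{(1-c/x_1)(1-q/dx_1)}{1-q/x_1^2},\quad
v_i=\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}},\quad
v_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2},
\]
and $t_i=t^{1/2}$ ($1\leq i<n$), $t_n=\sqrt{-1}\sqrt{ab}$, $t_0=\tilde a/t_n$.
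The double affine Hecke algebra $\cH$ is generated by $\cA$ and
$T_0,\ldots,T_n$. In Noumi's representation $\pi$ the algebra $\cA$ acts by
multiplication and $\pi(T_j)=t_j+t_j^{-1}v_j(s_j-1)$. We let $\cH$ act on $\cO$
by the conjugate representation
\[
Xf=\Pi_d\,\pi(X)\bigl(f/\Pi_d\bigr).
\]
Among the generators this only changes $T_0$, which becomes
\begin{equation}\label{T0}
T_0f=t_0f-\frac{q}{t_0d}\,\frac{1-c/x_1}{x_1-q/x_1}\,
(s_0-1)\bigl((1-dx_1/q)f\bigr).
\end{equation}
This shows that $\cO$ and $\cA$ are indeed preserved.

The elements $Y_1=T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0$ and
$Y_{i+1}=T_i^{-1}Y_iT_i^{-1}$ commute, and $p(Y)$ commutes with
$T_0,\ldots,T_n$ for $p\in\cA^W$. For $w\in W$ we define $T_w$ and $t_w$ by
reduced expressions. The idempotent $C_+$ proportional to $\sum_wt_wT_w$
projects $\cO$ onto $\cO^W$. By \cite[sect. 5.5]{M} there is a constant
$B\neq0$ such that
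\begin{equation}\label{symm}
C_+f=B\sum_{w\in W}w(\cC f),\qquad
\cC(x)=\prod_i\frac{(1-a/x_i)(1-b/x_i)}{1-x_i^{-2}}
\prod_{i<j}\prod_{\pm}\frac{1-tx_j^{\pm1}/x_i}{1-x_j^{\pm1}/x_i}.
\end{equation}
Sahi's duality anti-isomorphism $\Psi:\cH\to\wt\cH$ satisfies
\[
\Psi(x_i)=\wt Y_i^{-1},\qquad \Psi(T_i)=\wt T_i,\qquad \Psi(Y_i)=x_i^{-1}
\qquad (i=1,\ldots,n),
\]
and its inverse is $\wt\Psi$, see \cite[sect. 7]{S2}. There is also an
anti-automorphism $\iota$ of $\cH$ which fixes $\cA$ and $T_0,\ldots,T_n$, see
\cite[sect. 3]{S3}. We consider the isomorphism
$\varphi=\Psi\circ\iota:\cH\to\wt\cH$. Let $w_0=-1$ be the longest element of
$W$.

\begin{lem}\label{square}
We have $\wt\varphi(\varphi(X))=T_{w_0}XT_{w_0}^{-1}$ for $X\in\cH$, and
$\varphi(p(Y))=p$ for $p\in\cA^W$.
\end{lem}
\begin{proof}
Write $Y_1=JT_0$. Then $\iota(Y_1)=T_0J=J^{-1}Y_1J$. The element
$T_{w_0}J^{-1}$ is a product of $T_2,\ldots,T_n$, which commute with $Y_1$.
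Since $T_{w_0}$ commutes with $T_1,\ldots,T_n$, we get
$\iota(Y_i)=T_{w_0}^{-1}Y_iT_{w_0}$ for all $i$. Hence
$\varphi(Y_i)=\wt T_{w_0}x_i^{-1}\wt T_{w_0}^{-1}$, while
$\varphi(x_i)=\wt Y_i^{-1}$ and $\varphi(T_i)=\wt T_i$ for $i\geq1$. Both
statements follow.
\end{proof}

We use the points $x_0=(at^{n-1},\ldots,at,a)$ and
$\gamma_0=(\tilde at^{n-1},\ldots,\tilde at,\tilde a)$, the coordinates
$z=(x_2/x_1,\ldots,x_n/x_{n-1},1/x_n)$, and the $c$-function
\begin{equation}\label{cfun}
\fc(x;\ba)=\prod_{i}\frac{(a/x_i,b/x_i,c/x_i,d/x_i)_\infty}{(x_i^{-2})_\infty}
\prod_{i<j}\prod_\pm\frac{(tx_j^{\pm1}/x_i)_\infty}{(x_j^{\pm1}/x_i)_\infty}.
\end{equation}
For $X\in\cH$ let $X_{sym}$ be the $q$-difference operator which agrees with
$\pi(X)$ on $W$-invariant functions. The Koornwinder-van Diejen operators are
the commuting operators
\[
D_r=m_{\omega_r}(Y)_{sym}=\sum_\mu A_{r,\mu}(x)\tau(\mu),\qquad r=1,\ldots,n.
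\]
The monic symmetric Koornwinder polynomial $P_\lambda(x;a,b,c,q/d)$ is an
eigenfunction of $D_r$ with eigenvalue $m_{\omega_r}(q^\lambda\gamma_0)$. We
need the following standard properties, see \cite{vD} and
\cite[sect. 4 and 5]{S2}.
\begin{enumerate}
\item[{1.}] The sum is over $\mu\in\{0,\pm1\}^n$ with at most $r$ non-zero
entries.
\item[{2.}] The $A_{r,\mu}$ are rational functions of $z$ which are regular at
$z=0$, and $\sum_\mu A_{r,\mu}|_{z=0}\,u^\mu=m_{\omega_r}(\gamma_0u)$.
\item[{3.}] $A_{r,-\omega_r}(x)=\gamma_0^{-\omega_r}\,\fc(x;a,b,c,q/d)/
\fc(q^{-\omega_r}x;a,b,c,q/d)$.
\end{enumerate}

\begin{lem}\label{rank}
Let $\gamma\in(\CC^\times)^n$. Divide the algebra of $q$-difference operators
with rational coefficients by the left ideal generated by the
$D_r-m_{\omega_r}(\gamma)$. The quotient has dimension at most $|W|$ over
$\CC(x)$.
\end{lem}
\begin{proof}
By induction on the length, each element of the affine Weyl group is a left
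$\CC(x)$-linear combination of operators $\pi(Y^\nu T_w)$ with $w\in W$. So the
$(Y^\nu)_{sym}$ span the difference operators. Now $\cA$ is free of rank $|W|$
over $\cA^W=\CC[m_{\omega_1},\ldots,m_{\omega_n}]$, and
$(Xp(Y))_{sym}=X_{sym}\,p(Y)_{sym}$ for $p\in\cA^W$.
\end{proof}

\section{The measure}

In this section we define the measure of the transform. It is built from
Koornwinder's weight function
\[
\Delta_+(x;\ba)=\frac{1}{\fc(x;\ba)\,\fc(x^{-1};\ba)}.
\]
A {\it $u$-chain} is a tuple $(uq^{k_1},utq^{k_2},\ldots,ut^{r-1}q^{k_r})$,
with integers $0\leq k_1\leq\cdots\leq k_r$, all of whose entries have modulus
$>1$. The empty tuple is allowed. We put $e_N=q^{-N}e$ for $N\geq0$.

\begin{Def}
A string is an $e_N$-chain for some $N$. In other words, it is a tuple
$\zeta=(\zeta_1,\ldots,\zeta_r)$ with
\begin{equation}\label{string}
\zeta_l=et^{l-1}q^{-\lambda_l}<-1,\qquad
\lambda_1\geq\cdots\geq\lambda_r,\qquad\lambda_l\in\ZZ.
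\end{equation}
\end{Def}

Given a $W$-invariant meromorphic function $\Delta$ and a set $\mathcal{D}$ of
tuples $\zeta$ of lengths $r=r(\zeta)\leq n$, we consider the functional
\begin{equation}\label{res}
h\mapsto\sum_{\zeta\in\mathcal{D}}\frac{1}{2^{n-r}(n-r)!}
\int_{\mathbb{T}^{n-r}}h(\zeta,y)\Res_{x_r=\zeta_r}\cdots\Res_{x_1=\zeta_1}
\Bigl(\frac{\Delta(x_1,\ldots,x_r,y)}{x_1\cdots x_r}\Bigr)dy
\end{equation}
on $W$-invariant functions $h$. Here $\mathbb{T}$ is the unit circle and $dy$
is the normalized Haar measure. Our tuples are real, so we may regard
\eqref{res} as a measure on $\mathbb{R}^n/S_n$ by means of the coordinates
$x_i+x_i^{-1}$. The following theorem is proved in \cite{S1}. The total mass is
the continuation of Gustafson's \cite{G} integral.

\begin{thm}[Stokman]\label{kmeasure}
Let $u=d$ or $u=e_N$. Let $\nu_u$ be the measure \eqref{res} for
$\Delta=\Delta_+(\cdot;a,b,c,u)$, where $\mathcal{D}$ consists of the
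$u$-chains followed by an $a$-chain. All residues are taken at simple poles,
$\nu_u$ is positive, and the $P_\lambda(\cdot;a,b,c,u)$ are orthogonal with
respect to $\nu_u$. The total mass is
\[
\cN(a,b,c,u)=\prod_{j=0}^{n-1}\frac{(t,abcut^{n-1+j})_\infty}
{(q,t^{j+1},abt^j,act^j,bct^j,aut^j,but^j,cut^j)_\infty}.
\]
\end{thm}

The coordinates of a point in the support of $\nu_u$ lie on $\mathbb{T}$, on
the negative axis, or (if $a>1$) in $[a^{-1},a]$. Since $c<1$ and $ac<1$, the
function $\Pi_\varepsilon$ is positive at such points for
$0\leq\varepsilon\leq c$. Letting a parameter tend to zero in the theorem, we
see that $\Pi_c\,\nu_u$ has mass $\cN(a,b,0,u)$ and that $\Pi_d\,\nu_d$ has
mass $\cN(a,b,c,0)$.

The measure $\nu_u$ extends weakly continuously to all admissible parameters.
Indeed, its support is locally bounded. Its normalized moments are computed
recursively from the triangularity of Koornwinder's operator. In this recursion
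one only divides by the eigenvalues
$\sum_i(1-q^{\lambda_i})(q^{-\lambda_i}t^{i-1}-q^{-1}abcu\,t^{2n-i-1})$ with
$\lambda\neq0$, and these are positive.

\begin{Def}
Let $m$ be the measure \eqref{res} for
$\Delta=\Delta_+(\cdot;\ba)/\vartheta_e$, where $\mathcal{D}$ consists of the
strings followed by an $a$-chain.
\end{Def}

If $a<1$ then only strings occur. The support of $m$ is unbounded. We compare
$m$ with the compactly supported measures $\nu_{e_N}$ by means of the {\it
cut-off functions}
\[
\chi_N=\Pi_{q/e_N}\in\cO^W.
\]
They converge to $1$, uniformly on compact sets. The function $\chi_N$ vanishes
as soon as a coordinate equals $eq^{-\lambda_1}$ with $\lambda_1>N$.

To measure growth we use
\[
\|x\|=\max_i\max(|x_i|,|x_i|^{-1}),\qquad
\Omega(x)=\prod_i\exp\Bigl(\frac{\log^2|x_i|}{2\log q}\Bigr),
\]
and the same notations for a single variable. A function is {\it polynomially
bounded} if it is $O(\|x\|^M)$ for some $M$. For instance,
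$\Omega(ux)/\Omega(x)$ is polynomially bounded, uniformly for $u$ in compact
sets. By \eqref{theta} the function $|u|^{-1/2}\Omega(u)|\theta(u)|$ is
invariant under $u\mapsto qu$. Hence
\begin{equation}\label{thetabound}
|\theta(u)|\leq C|u|^{1/2}\Omega(u)^{-1},
\end{equation}
and a reverse inequality holds on each set
$\{u\,|\,\inf_{k\in\ZZ}|1-q^ku|\geq\delta\}$. For $|u|\geq1$ the same estimates
hold for $(u)_\infty$.

\begin{prop}\label{mprop}
{\bf (i)} With $\kappa_N=(e^{2N}q^{-N(N+1)})^n$ we have
\begin{equation}\label{cut}
\chi_N\Pi_d\,m=\kappa_N\,\nu_{e_N}.
\end{equation}
The measure $m$ is positive. It extends to all admissible parameters,
continuously with respect to compactly supported continuous test functions, and
\eqref{cut} remains valid.

{\bf (ii)} $\int\Omega(x)^{-2}\|x\|^{-M}dm<\infty$ for some $M$.

{\bf (iii)} We have
\[
\int\Pi_d\,dm=\cN(a,b,c,0)\prod_{j=0}^{n-1}
\frac{\theta(abcet^{n-1+j})}{\theta(aet^j,bet^j,cet^j)}.
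\]
\end{prop}
\begin{proof}
{\bf (i)} By \eqref{theta} we have
$\Pi_{e_N}\chi_N=\vartheta_{e_N}=\kappa_N\vartheta_e$. So \eqref{cut} holds
for the two weight functions. The strings which are not $e_N$-chains are killed
by $\chi_N$, and \eqref{cut} follows. At the points of the support with
$\|x\|\leq|e_N|$ we have $\chi_N\geq(q)_\infty^{2n}$. On a given compact set we
can therefore solve \eqref{cut} for $m$ by taking $N$ large. This gives the
remaining statements.

{\bf (ii)} By \eqref{cut} and \eqref{theta},
\[
\int\chi_N\Pi_c\Pi_d\,dm=\kappa_N\cN(a,b,0,e_N)\leq C^{N+1}.
\]
The integrand is non-negative. So the integral of $\Pi_c\Pi_d$ over
$\|x\|\leq R$ grows at most like a power of $R$. Finally,
$(\Omega^2\Pi_c\Pi_d)^{-1}$ is polynomially bounded on the support, by the
reverse of \eqref{thetabound}.

{\bf (iii)} The function $\Pi_d$ is integrable by {\bf (ii)}, and the $\chi_N$
are uniformly bounded on the support. So the integral is the limit of
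$\kappa_N\cN(a,b,c,e_N)$. In this limit each factor $(u)_\infty$ containing
$e_N$ may be replaced by $\theta(u)$. By \eqref{theta} the resulting expression
does not depend on $N$.
\end{proof}

\section{The kernel and its $c$-function expansion}

We write $P_\lambda=P_\lambda(\cdot;\ba)$,
$\wt P_\lambda=P_\lambda(\cdot;\tilde\ba)$ and
$N_\lambda=\int P_\lambda^2\,d\nu_d$. The explicit formula for $N_\lambda$
involves $\ba$ only through $abcd$ and, symmetrically, through the six products
$ab,\ldots,cd$, see \cite[rem. 8.12 and rem. 9.5]{S2}. Hence
$\wt N_\lambda=N_\lambda$. The kernel of the transform is
\begin{equation}\label{K}
K(x,\gamma)=\sum_{\lambda\in\Lambda^+}\eta_\lambda
\frac{P_\lambda(x)\wt P_\lambda(\gamma)}{N_\lambda},\qquad
\eta_\lambda=\prod_{i=1}^n(-\sigma t^{n-i})^{\lambda_i}
q^{\lambda_i(\lambda_i-1)/2}.
\end{equation}

\begin{lem}\label{conv}
The series \eqref{K} defines a holomorphic function of $(x,\gamma)$, which
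extends continuously to all admissible parameters. It satisfies
$K(x,\gamma)=\wt K(\gamma,x)$, and it is real on the support of $m\times\wt m$.
\end{lem}
\begin{proof}
Locally uniformly in the parameters, $\nu_d$ dominates a positive multiple of
the Lebesgue measure on a small cube in $(-2,2)^n$. So $P_\lambda$ and
$N_\lambda>0$ extend continuously, by the Gram-Schmidt procedure. The
polynomial $N_\lambda^{-1/2}P_\lambda$ has norm one, and it has degree at most
$\lambda_1$ in each $x_i+x_i^{-1}$. Expanding it in the Legendre polynomials of
the cube, we see that it is bounded by $C^{\lambda_1+1}$ on any given compact
set. Since $|\eta_\lambda|\leq q^{\lambda_1(\lambda_1-1)/2}$, the series
converges locally uniformly in all variables and parameters. The other
statements are clear.
\end{proof}

The following theorem is contained in \cite[sect. 5 and 6]{S3}.

\begin{thm}[Stokman]\label{kernel}
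{\bf (i)} There exists a holomorphic function $E(x,\gamma)$ on
$(\CC^\times)^n\times(\CC^\times)^n$ such that
\begin{equation}\label{bisp}
XE=\Psi(X)E\quad(X\in\cH),\qquad C_+E=\wt C_+E=K.
\end{equation}
Here $\cH$ acts on $x$ and $\wt\cH$ acts on $\gamma$.

{\bf (ii)} For $\lambda\in\Lambda^+$ the function $K(q^\lambda x_0,\cdot)$ is a
constant multiple of
$\Pi_{\tilde d}\,P_\lambda(\cdot;\tilde a,\tilde b,\tilde c,q/\tilde d)$.
\end{thm}

\begin{rem}
Up to a constant, $E(x,\gamma)/\Pi_d(x)\Pi_{\tilde d}(\gamma)$ is the Cherednik
kernel of \cite{S3}. Its symmetrization is the basic hypergeometric function of
\cite{S4}. In those papers the polynomials in \eqref{K} are normalized to be
one at $x_0$ and $\gamma_0$. Our $\eta_\lambda$ is the product of the Gaussian
occurring there with $P_\lambda(x_0)/\wt P_\lambda(\gamma_0)$. These two
factors are
\[
\prod_i(-adt^{n-i})^{\lambda_i}q^{\lambda_i(\lambda_i-1)/2}
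\frac{(bct^{n-i};q)_{\lambda_i}}{(adt^{n-i};q)_{\lambda_i}}
\quad\hbox{and}\quad
\prod_i\Bigl(\frac{\tilde a}{a}\Bigr)^{\lambda_i}
\frac{(adt^{n-i};q)_{\lambda_i}}{(bct^{n-i};q)_{\lambda_i}}.
\]
\end{rem}

We now turn to the Harish-Chandra series, cf. \cite{LS} and \cite{S4}. We need
an estimate which is uniform in the spectral parameter. A point $\xi$ is called
{\it $\delta$-regular} if $|1-q^k\xi^\alpha|\geq\delta$ for all $k\in\ZZ$ and
all roots $\alpha=\pm\epsilon_i\pm\epsilon_j,\pm2\epsilon_i$. It is {\it
regular} if this holds for some $\delta>0$. Let $Q^+$ be the monoid of
exponents $\beta$ for which $x^{-\beta}$ is a monomial in $z$, and let
$\mathrm{ht}(\beta)$ be the degree of this monomial. Put
$U_\varepsilon=\{x\,|\,\max_i|z_i|<\varepsilon\}$ and
\[
\Theta(x,\xi)=\prod_{i=1}^n\frac{\theta(\sigma t^{n-i}x_i\xi_i)}{\theta(dx_i)},
\qquad\hbox{so that}\qquad\tau(\mu)\Theta=(\gamma_0\xi)^{-\mu}\Theta.
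\]

\begin{lem}\label{HC}
For regular $\xi$ there is a unique series
$\Gamma(x,\xi)=\sum_{\beta\in Q^+}\Gamma_\beta(\xi)x^{-\beta}$ with
$\Gamma_0=1$ such that $\Phi_\xi=\Theta(\cdot,\xi)\Gamma(\cdot,\xi)$ satisfies
$D_r\Phi_\xi=m_{\omega_r}(\xi)\Phi_\xi$ for all $r$. The $\Gamma_\beta$ are
holomorphic on the regular set. For each $\delta>0$ there is a $C$ such that
$|\Gamma_\beta(\xi)|\leq C^{\mathrm{ht}(\beta)}$ for all $\beta$ and all
$\delta$-regular $\xi$.
\end{lem}
\begin{proof}
The commuting operators $D_r$ act triangularly on the $\Theta x^{-\beta}$, with
diagonal terms $m_{\omega_r}(q^\beta\xi)$. Since $q^\beta\xi\notin W\xi$ for
$\beta\neq0$, a unique formal solution exists.

Fix $\beta\neq0$. Choose $j$ with $\beta_j\neq0$, and put $u=\xi_j$ and
$[u]=u+u^{-1}$. With $D_0=1$, the operator $\sum_r(-1)^r[u]^{n-r}D_r$ has
eigenvalue $\prod_i([u]-[\xi_i])=0$ on $\Phi_\xi$. Writing
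$A_{r,\mu}=\sum_\nu A_{r,\mu,\nu}x^{-\nu}$, we obtain
\[
\Gamma_\beta\prod_i\bigl([u]-[q^{\beta_i}\xi_i]\bigr)=
-\sum_{0\neq\nu\in Q^+}\sum_{r,\mu}(-1)^r[u]^{n-r}A_{r,\mu,\nu}\,
(\gamma_0q^{\beta-\nu}\xi)^{-\mu}\,\Gamma_{\beta-\nu}.
\]
We have $[u]-[v]=u^{-1}(1-uv)(1-u/v)$. For $v=q^{\beta_i}\xi_i$ the numbers
$uv$ and $u/v$ stay away from $1$, by $\delta$-regularity and because
$\beta_j\neq0$. So the modulus of the product on the left is at least a
positive constant times
\[
L=\prod_i\max(\|u\|,\|q^{\beta_i}\xi_i\|).
\]
By properties 1 and 2 of the $D_r$, the coefficient of $\Gamma_{\beta-\nu}$ on
the right is bounded by $C_1^{\mathrm{ht}(\nu)}L$. Hence
$|\Gamma_\beta|\leq\sum_{\nu\neq0}C_2^{\mathrm{ht}(\nu)}|\Gamma_{\beta-\nu}|$,
with $C_2$ independent of $\beta$ and $\xi$. The estimate follows by induction
if $\sum_{\nu\neq0}(C_2/C)^{\mathrm{ht}(\nu)}\leq1$.
\end{proof}

The next proposition is Stokman's $c$-function expansion \cite{S4}. Since our
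conditions on the parameters differ from his, we include a proof, which follows
his argument. For the limit \eqref{limit} compare also with \cite{C3}.

\begin{prop}\label{expansion}
There is a constant $\kappa$ with the following property. For each $\delta>0$
there is an $\varepsilon>0$ such that
\[
K(x,\gamma)=\kappa\prod_{i=1}^n\frac{(d/x_i)_\infty}{(q/dx_i)_\infty}
\sum_{\xi\in W\gamma}\fc(\xi;\tilde\ba)\,\Gamma(x,\xi)
\prod_{i=1}^n\theta(\sigma t^{n-i}x_i\xi_i)
\]
for $x\in U_\varepsilon$ and $\delta$-regular $\gamma$. The first product and
$\Gamma(x,\xi)$ are bounded on this set.
\end{prop}
\begin{proof}
The last statement follows from lemma \ref{HC}. By analytic continuation in $x$
we may let $\varepsilon$ depend on $\gamma$ when proving the identity.

By \eqref{bisp} the function $F=K(\cdot,\gamma)/\Pi_d$ satisfies
$D_rF=m_{\omega_r}(\gamma)F$. Choose $\mu_1,\ldots,\mu_{|W|}\in\Lambda^+$ such
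that the matrix $(\xi^{\mu_j})$, with $\xi\in W\gamma$, is invertible. For
small $\varepsilon$ the matrix
$\bigl(\Phi_\xi(q^{-\mu_j}x)/\Theta(x,\xi)\bigr)$ is then holomorphic and
invertible on $U_\varepsilon$. So there are unique meromorphic functions
$h_\xi$ such that
\begin{equation}\label{wronski}
F(q^{-\mu}x)=\sum_{\xi\in W\gamma}h_\xi(x)\Phi_\xi(q^{-\mu}x)
\end{equation}
for $\mu=\mu_1,\ldots,\mu_{|W|}$. The invertibility also shows that the
$\tau(-\mu_j)$ are independent in the quotient of lemma \ref{rank}. Hence they
form a basis, and \eqref{wronski} holds for all $\mu\in\Lambda^+$. Taking
$\mu=\mu_j+\omega_r$ we find $h_\xi(q^{-\omega_r}x)=h_\xi(x)$.

The functions $F(q^{-\mu_j}x)\prod_i\theta(dx_i)$ are holomorphic on
$U_\varepsilon$. Therefore so is
$h_\xi(x)\prod_i\theta(\sigma t^{n-i}x_i\xi_i)$, and by quasi-periodicity it
extends to an element of $\cO$. Up to a constant only one Laurent series has
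this quasi-periodicity. So $h_\xi$ is a constant $h(\xi)$. It depends
holomorphically on the regular point $\xi$, and it remains to compute it.

Let $R_\lambda=P_\lambda(\cdot;\tilde a,\tilde b,\tilde c,q/\tilde d)$, and let
$\lambda=N(n,\ldots,1)$ with $N\to\infty$. We claim that
\begin{equation}\label{limit}
\lim\,\xi^{-\lambda}R_\lambda(\xi)=\fc(\xi;\tilde a,\tilde b,\tilde c,q/\tilde d),
\qquad\xi\in U_\varepsilon,
\end{equation}
for small $\varepsilon$. By uniqueness,
$\xi^{-\lambda}R_\lambda(\xi)=\wt\Gamma(\xi,q^{-\lambda}x_0^{-1})$. As $x_0$ is
regular, lemma \ref{HC} shows that these functions form a normal family near
$z=0$. Let $\ell$ be a limit point. Multiply
$\wt D_rR_\lambda=m_{\omega_r}(q^\lambda x_0)R_\lambda$ by
$q^{\langle\omega_r,\lambda\rangle}\xi^{-\lambda}$ and take the limit. This
gives
$\wt A_{r,-\omega_r}(\xi)\ell(q^{-\omega_r}\xi)=x_0^{-\omega_r}\ell(\xi)$. By
property 3, the quotient of $\ell$ by the right-hand side of \eqref{limit} isinvariant under all $q$-shifts. It is a power series in $z$ with constant term
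one, so it equals one.

Now let $\gamma=\xi\in U_\varepsilon$ be regular. We evaluate
$F=\sum_wh(w\xi)\Phi_{w\xi}$ at $q^{-\lambda}x_0^{-1}$. The term with $w=1$
dominates, and
\[
\lim\,(\gamma_0\xi)^{-\lambda}F(q^{-\lambda}x_0^{-1})=
h(\xi)\prod_i\frac{\theta(\tilde d\xi_i)}{\theta(dt^{i-n}/a)}.
\]
By theorem \ref{kernel}{\bf (ii)} the expression under the limit is
$\Pi_{\tilde d}(\xi)\xi^{-\lambda}R_\lambda(\xi)$ times a number independent of
$\xi$. By \eqref{limit} these numbers converge. We conclude that
$h(\xi)=\kappa\,\fc(\xi;\tilde\ba)$ on an open set, and hence on the connected
set of regular points.
\end{proof}

\section{Test functions and the growth of the kernel}

In this section we introduce the function spaces and prove the main estimate.

We call $(x_1,\ldots,x_n,x_n^{-1},\ldots,x_1^{-1})$ the {\it word} of $x$, and
its entries the {\it letters}. A string \eqref{string} is {\it well placed} in
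$x$ if its entries are letters of $x$, and if $\zeta_l$ precedes $\zeta_{l+1}$
whenever $\lambda_l=\lambda_{l+1}$. For $R\geq1$ let $\Xi_R$ be the set of all
$x$ whose letters of modulus $>R$, counted with multiplicity, are the entries
of a well placed string. The sets $\Xi_R$ increase with $R$, and $\Xi_R$
contains all $x$ with $\|x\|\leq R$. For large $R$ it also contains the points
$(\zeta,y)$ which occur in the definition of $m$. We put
\[
|f|_{R,M}=\sup_{x\in\Xi_R}\Omega(x)\|x\|^M|f(x)|,\qquad
f\in\cO,\ M\in\mathbb{R}.
\]

\begin{Def}
Let $\cS$ be the space of $f\in\cO$ for which all $|f|_{R,M}$ are finite, with
the topology defined by these norms. We call $f\in\cO$ temperate if for each
$R$ there is an $M$ with $|f|_{R,-M}<\infty$.
\end{Def}

No growth condition is imposed away from the strings. Note that
$\cA\subset\cS$, and that convergence in $\cS$ implies uniform convergence on
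compact sets.

\begin{lem}\label{cutoff}
The map $f\mapsto\chi_Nf$ is continuous from $\cO$ to $\cS$. If $f\in\cS$, then
$\chi_Nf\to f$ in $\cS$.
\end{lem}
\begin{proof}
If $x\in\Xi_R$ and $\chi_N(x)\neq0$, then $\|x\|\leq\max(R,|e_N|)$. This gives
the first statement. It also shows that the $\chi_N$ are uniformly bounded on
$\Xi_R$, which gives the second.
\end{proof}

The maximum principle allows us to test the norms at regular points. Fix
$\rho_1,\ldots,\rho_n>1$ which are algebraically independent over the field
generated by the parameters. Let $\Sigma_N$ be the set of all $x=w(\zeta,y)$
such that $w\in W$, $\zeta$ is a string of some length $r$ which is well placed
in $x$, and
\[
y=(y_{r+1},\ldots,y_n),\qquad|y_j|=\rho_jq^{-N(n+1-j)}.
\]
By genericity, all points of the sets $\Sigma_N$ and $\wt\Sigma_N$ are
$\delta$-regular, with one $\delta$ for all $N$. Each $\Sigma_N$ is contained
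in some $\Xi_R$. Conversely, let $R$ be given and let $N$ be large. Applying
the maximum principle on annuli to the coordinates of $x\in\Xi_R$ with
$\|x_i\|\leq R$, we get
\begin{equation}\label{maxprin}
|f|_{R,M}\leq C\sup_{x\in\Sigma_N}\Omega(x)\|x\|^M|f(x)|,
\end{equation}
with $C$ independent of $f\in\cO$.

\begin{lem}\label{cont}
For $X\in\cH$ and $R\geq1$ there are $R'$ and $M'$ such that for each $M$ we
have $|Xf|_{R,M}\leq C|f|_{R',M+M'}$, with $C$ independent of $f\in\cO$. The
same holds if $\Omega$ is replaced by $\Omega^2$. In particular, $\cH$ acts
continuously on $\cS$ and preserves the temperate functions.
\end{lem}
\begin{proof}
It suffices to treat $X=T_j$. We have
$(T_jf)(x)=\alpha_j(x)f(x)+\beta_j(x)f(s_jx)$, where $\alpha_j$ and $\beta_j$
are polynomially bounded at $\delta$-regular points. In view of \eqref{maxprin}
it is enough to show for regular $x\in\Xi_R$ that $s_jx\in\Xi_{R/q}$ or
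$\beta_j(x)=0$. Let $\zeta$ be the string of $x$.

The reflection $s_n$ does not change the order of the entries of $\zeta$. For
$1\leq j<n$, the string can only cease to be well placed if $s_j$ interchanges
two consecutive letters $\zeta_l,t\zeta_l$. In that case $x_{j+1}=tx_j$, so
$\beta_j(x)=0$.

Let $j=0$. The case $\|x_1\|\leq R$ is clear. Suppose that $\zeta_l$ is the
first letter. Then $l=1$ or $\lambda_{l-1}>\lambda_l$, and $s_0$ raises
$\lambda_l$ by one and makes this entry the last letter. Suppose that $\zeta_l$
is the last letter. Then $l=r$ or $\lambda_l>\lambda_{l+1}$, and $s_0$ lowers
$\lambda_l$ by one and makes this entry the first letter. In both cases the
$\lambda_i$ remain weakly decreasing and the condition on the order is
preserved. So $s_0x\in\Xi_{R/q}$.
\end{proof}

\begin{thm}\label{growth}
For each $R$ there are $C$ and $M$ such that
\[
\Omega(x)\Omega(\gamma)\bigl(|E(x,\gamma)|+|K(x,\gamma)|\bigr)\leq
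C\|x\|^M\|\gamma\|^M,\qquad x\in\Xi_R,\ \gamma\in\wt\Xi_R.
\]
\end{thm}
\begin{proof}
Call a family of functions $f_x\in\cO$, indexed by points $x$, {\it tame} if
for each $R$ there are $C$ and $M$ with
$\Omega(x)\Omega(\gamma)|f_x(\gamma)|\leq C\|x\|^M\|\gamma\|^M$ for all $x$ and
all $\gamma\in\wt\Xi_R$. By lemma \ref{cont} the algebra $\wt\cH$ preserves
tameness. So does multiplication by a polynomially bounded function of $x$, and
so does a change of the index by $W$ or by a bounded $q$-shift. By
\eqref{maxprin} it suffices to show, for each large $N$, that $K(x,\cdot)$ and
$E(x,\cdot)$ are tame for $x\in\Sigma_N$. We do this in three steps.

{\it Step 1.} Let $\varepsilon<1$ be as in proposition \ref{expansion}. We show
that $K(x,\cdot)$ is tame for the points $x=(\zeta,y)\in\Sigma_N$ which lie in
$U_\varepsilon$. Let $r$ be the length of $\zeta$. By the dual of
\eqref{maxprin} we may take $\gamma\in\wt\Sigma_{N'}$ for a fixed $N'$. Let
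$\tilde\zeta$ be its string, with exponents $\tilde\lambda_l$. We estimate the
term of $\xi\in W\gamma$ in proposition \ref{expansion}.

By \eqref{thetabound} and $\Omega(u^2)=\Omega(u)^4$, the function
$\fc(\xi;\tilde\ba)$ is polynomially bounded at $\delta$-regular points. Again
by \eqref{thetabound}, the term multiplied by $\Omega(x)\Omega(\gamma)$ is thus
at most
\begin{equation}\label{cross}
C\|x\|^M\|\gamma\|^M\prod_{i=1}^n
\exp\Bigl(\frac{\log|x_i|\log|\xi_i|}{\log(1/q)}\Bigr).
\end{equation}
For $i>r$ the number $\log|x_i|$ is bounded, so the $i$th factor is
polynomially bounded in $\gamma$. If $i\leq r$ and $\xi_i$ is not an entry of
$\tilde\zeta$, then $\log|\xi_i|$ is bounded from above. As $\log|x_i|>0$, the
$i$th factor is then polynomially bounded in $x$.

Suppose finally that $\xi_i$ is an entry of $\tilde\zeta$ for some $i\leq r$.
We claim that the term vanishes. If some $\tilde\zeta_{l+1}$ precedes
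$\tilde\zeta_l$ in the word of $\xi$, then the numerator of
$\fc(\xi;\tilde\ba)$ contains
\[
(t\tilde\zeta_l/\tilde\zeta_{l+1})_\infty=
(q^{\tilde\lambda_{l+1}-\tilde\lambda_l})_\infty=0.
\]
Otherwise $\tilde\zeta_1$ precedes all other entries, so $\tilde\zeta_1=\xi_j$
for some $j\leq r$. Then \eqref{dual} and \eqref{string} give
\[
\sigma t^{n-j}x_j\xi_j\in\sigma t^{n-1}e\tilde e\,q^{\ZZ}=q^{\ZZ},
\]
and the $j$th theta function is zero.

{\it Step 2.} We recover $E$ from $K$. For $u\in\Sigma_N$ let
\[
\ell_u(x)=\prod_{i=1}^n\prod_{v}\frac{x_i-v}{u_i-v},
\]
where $v$ runs through the letters of $u$ other than $u_i$. This polynomial has
bounded degree, its coefficients are polynomially bounded in $u$, and
$\ell_u(wu)=\delta_{w,1}$. By \eqref{symm} and \eqref{bisp} we have
$K(u,\cdot)=B\sum_w\cC(wu)E(wu,\cdot)$ and
$\wt Y_i^{-1}E(x,\cdot)=x_iE(x,\cdot)$. Hence
\begin{equation}\label{EfromK}
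B\,\cC(u)E(u,\cdot)=\ell_u(\wt Y^{-1})K(u,\cdot).
\end{equation}
By genericity, a factor in the numerator of $\cC(u)$ can only be small if it
comes from two consecutive entries of the string in the reverse order. Such a
factor equals $1-q^{\lambda_{l+1}-\lambda_l}$, and $\lambda_l>\lambda_{l+1}$
because the string is well placed. So $1/\cC$ is polynomially bounded on
$\Sigma_N$. Thus $E(u,\cdot)$ is tame on each subset of $\Sigma_N$ on which
$K(u,\cdot)$ is tame.

{\it Step 3.} Let $x=(\zeta,y)$ and $x^+=(\zeta^+,y)$ be points of $\Sigma_N$,
where $\zeta^+$ arises from $\zeta$ by raising one exponent $\lambda_l$ by one.
The point
\[
u=(q/\zeta_l,\zeta_1,\ldots,\zeta_{l-1},\zeta_{l+1},\ldots,\zeta_r,y)\in Wx^+
\]
lies in $\Sigma_N$, and $s_0u\in Wx$. Since $u_1<0$, we can use \eqref{T0} to
solve the equation $T_0E=\Psi(T_0)E$ for $E(s_0u,\cdot)$. We obtain
\[
K(x,\cdot)=\wt C_+E(s_0u,\cdot)=
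\wt C_+\bigl(\alpha(u_1)\Psi(T_0)+\beta(u_1)\bigr)E(u,\cdot),
\]
where $\alpha$ and $\beta$ are rational functions without negative poles. By
step 2, tameness of $K$ passes from any set of points $x^+$ to the
corresponding points $x$.

If $N$ is large, then adding $(n+1)N(r,r-1,\ldots,1)$ to the exponents moves
every point $(\zeta,y)\in\Sigma_N$ into $U_\varepsilon$. This can be done in a
bounded number of the above steps. By step 1 and $W$-invariance, $K(x,\cdot)$
is therefore tame on $\Sigma_N$. By step 2 so is $E(x,\cdot)$.
\end{proof}

\begin{rem}
The product in \eqref{cross} is not polynomially bounded in general. It is the
relation \eqref{dual} between $e$ and $\tilde e$ which removes the offending
terms.
\end{rem}

\section{The non-symmetric transform and its inversion}

For $f\in\cS$ and temperate $g$ we define
\[
(f,g)=\int C_+(fg)\,dm.
\]
We apply proposition \ref{mprop}{\bf (ii)}, and lemma \ref{cont} with
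$\Omega^2$. They give $R_0$ and $M_0$ such that, for each $M$,
\begin{equation}\label{formbound}
\int|C_+(fg)|\,dm\leq C\,|f|_{R_0,M+M_0}\,|g|_{R_0,-M}.
\end{equation}

\begin{prop}\label{adjoint}
We have $(Xf,g)=(f,\iota(X)g)$ for $X\in\cH$, $f\in\cS$ and temperate $g$.
\end{prop}
\begin{proof}
We only have to treat $X=T_j$. Put $\phi=(T_jf)g-f(T_jg)$ and
$h=(s_jf)g-f(s_jg)$, so that $s_jh=-h$. For $j\geq1$ we have
$\phi=t_j^{-1}v_jh$. Since $v_j\cC$ is $s_j$-invariant, \eqref{symm} gives
$C_+\phi=0$.

Let $j=0$. By \eqref{T0} we have $\phi=(1-c/x_1)(1-d/x_1)u$, where $u$ is a
constant multiple of $h/(x_1-q/x_1)$. So $u\in\cO$ is $s_0$-invariant. We start
from the identity
\begin{equation}\label{null}
\int C_+\bigl((1-c/x_1)(x_1-e_N)p\bigr)d\nu_{e_N}=0,\qquad p\in\cA,\ s_0p=p.
\end{equation}
For Askey-Wilson parameters of modulus less than one, this is the adjointness
property of $T_0$ in the polynomial theory with parameters $(a,b,c,e_N)$, see
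\cite[prop. 8.3]{S2}. It holds in general, because by theorem \ref{kmeasure}
the normalized integral of a symmetric Laurent polynomial is its coefficient of
$P_0$, which is rational in the parameters.

By uniform approximation, \eqref{null} extends to $s_0$-invariant functions $p$
which are holomorphic on a sufficiently large polyannulus. For small
$\varepsilon\geq0$ we may take $p=(1-\varepsilon/x_1)u/\Pi_\varepsilon$. This
gives
\[
\int C_+\bigl((1-c/x_1)(1-\varepsilon/x_1)(x_1-e_N)u\bigr)
\frac{d\nu_{e_N}}{\Pi_\varepsilon}=0.
\]
The left-hand side is real analytic in $\varepsilon\in[0,d]$, since
$\Pi_\varepsilon>0$ on the compact support of $\nu_{e_N}$. Taking
$\varepsilon=d$ and using \eqref{cut}, we arrive at
\[
\int\chi_N\,C_+(\phi)\,dm=\frac{1}{e_N}\int\chi_N\,C_+(x_1\phi)\,dm.
\]
Now let $N\to\infty$. By \eqref{formbound} and dominated convergence we get
$\int C_+(\phi)\,dm=0$.
\end{proof}

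\begin{Def}
The non-symmetric Askey-Wilson function transform and its dual are defined by
\[
(\cF f)(\gamma)=\bigl(f,E(\cdot,\gamma)\bigr),\qquad
(\wt\cF g)(x)=\bigl(g,E(x,\cdot)\bigr)^{\sim}
\qquad(f\in\cS,\ g\in\wt\cS).
\]
\end{Def}

By \eqref{bisp}, the restriction of $\cF$ to $\cS^W$ is the symmetric transform
\begin{equation}\label{Fsym}
(\cF f)(\gamma)=\int f(x)K(x,\gamma)\,dm(x).
\end{equation}

\begin{prop}\label{intertwine}
The transform $\cF$ maps $\cS$ continuously into $\wt\cS$, and
$\cF\circ X=\varphi(X)\circ\cF$ for $X\in\cH$. The dual statement holds for
$\wt\cF$.
\end{prop}
\begin{proof}
By theorem \ref{growth} and \eqref{formbound} the function $\cF f$ is
holomorphic. Moreover, for each $R$ there are $M$ and $M'$ such that
\begin{equation}\label{apriori}
\Omega(\gamma)|(\cF f)(\gamma)|\leq C\|\gamma\|^M|f|_{R_0,M'},\qquad
\gamma\in\wt\Xi_R,\ f\in\cS.
\end{equation}
Proposition \ref{adjoint} and \eqref{bisp} give the intertwining property. Here
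we use that at a regular point $\gamma$ an element of $\wt\cH$ acts as a finite
linear combination of evaluations, so that it commutes with the integral. In
particular $\gamma^\mu\cF f=\cF(\varphi^{-1}(\gamma^\mu)f)$ for all
$\mu\in\ZZ^n$. Since $\cH$ acts continuously on $\cS$, \eqref{apriori} now
bounds every norm of $\cF f$ by a norm of $f$. The proof for $\wt\cF$ is the
same, as \eqref{bisp} and theorem \ref{growth} are self-dual.
\end{proof}

We put
\begin{equation}\label{k}
k=\prod_{j=0}^{n-1}\frac{1}{\theta(aet^j,bet^j,cet^j,det^j)}.
\end{equation}
This number is positive for all admissible parameters. By \eqref{theta} and
\eqref{dual} we have $\theta(\tilde a\tilde et^j)=\theta(det^{n-1-j})$, and
similarly for the other three factors. So $\tilde k=k$.

\begin{thm}[Paley-Wiener theorem and inversion formula]\label{inversion}
For generic parameters, $\cF:\cS\to\wt\cS$ is a topological isomorphism, and
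\[
\wt\cF\circ\cF=k\,t_{w_0}^{-1}T_{w_0}.
\]
In particular, the symmetric transform \eqref{Fsym} is an isomorphism
$\cS^W\to\wt\cS^W$ with inverse $k^{-1}\wt\cF$.
\end{thm}
\begin{proof}
By duality it suffices to prove the formula. The operator
$A=t_{w_0}T_{w_0}^{-1}\wt\cF\cF$ is continuous on $\cS$. It commutes with $\cH$
by proposition \ref{intertwine} and lemma \ref{square}. In particular
$A(\chi_Nf)=fA(\chi_N)$ for $f\in\cA$. By lemma \ref{cutoff} this extends to
$f\in\cO$, and letting $N\to\infty$ we obtain
\[
Af=f\cdot A(1),\qquad f\in\cS.
\]
Since $A$ commutes with $T_0,\ldots,T_n$, the function $A(1)\in\cO$ is
invariant under $s_0,\ldots,s_n$. So it is invariant under all $q$-shifts, and
hence constant.

To find the constant we apply $A$ to $\vartheta_e=\chi_0\Pi_e\in\cS^W$. We have
$\vartheta_e\,m=\nu_d$, so $\cF\vartheta_e=1$ by \eqref{K}. Hence
\[
A(1)\,\vartheta_e(x_0)=\int K(x_0,\gamma)\,d\wt m(\gamma).
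\]
By theorem \ref{kernel}{\bf (ii)} the integrand is a multiple of
$\Pi_{\tilde d}$. Its integral with respect to $\wt\nu_{\tilde d}$ is one, so it
equals $\Pi_{\tilde d}/\cN(\tilde a,\tilde b,\tilde c,0)$. Proposition
\ref{mprop}{\bf (iii)} now gives
\[
A(1)\prod_{j=0}^{n-1}\theta(aet^j,et^{-j}/a)=\prod_{j=0}^{n-1}
\frac{\theta(\tilde a\tilde b\tilde c\tilde et^{n-1+j})}
{\theta(\tilde a\tilde et^j,\tilde b\tilde et^j,\tilde c\tilde et^j)}
=\prod_{j=0}^{n-1}\frac{\theta(et^{-j}/a)}{\theta(det^j,cet^j,bet^j)},
\]
where we used $\tilde a\tilde b\tilde c=\sigma a$. Thus $A(1)=k$.
\end{proof}

\begin{cor}\label{mehta}
For $\lambda\in\Lambda^+$ we have
\[
\int P_\lambda(x)K(x,\gamma)\,dm(x)=
\frac{k}{\eta_\lambda}\,\vartheta_{\tilde e}(\gamma)\wt P_\lambda(\gamma).
\]
\end{cor}
\begin{proof}
By \eqref{K} we have
$\wt\cF(\vartheta_{\tilde e}\wt P_\lambda)=\eta_\lambda P_\lambda$. Now apply
$\cF$.
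\end{proof}

\begin{rem}
{\bf (i)} The operator $t_{w_0}^{-1}T_{w_0}$ takes the place of the reflection
$f(x)\mapsto f(-x)$ in the classical inversion formula.

{\bf (ii)} The rank one case of corollary \ref{mehta} is the key step in the
proof of the inversion formula in \cite[sect. 8]{S3}. Here it is a consequence
of that formula.
\end{rem}

\section{The Plancherel theorem and the spectral resolution}

In this section we allow arbitrary admissible parameters. This includes the
values $t=q^{1/2},q,q^2$ which occur for quantum symmetric spaces. The measure
$m$ and the kernel $K$ are given by proposition \ref{mprop}{\bf (i)} and lemma
\ref{conv}. We consider the increasing union
\[
\cS_c=\bigcup_{N\geq0}\chi_N\cA^W.
\]

\begin{lem}\label{core}
{\bf (i)} The space $\cS_c$ is dense in $L^2(m)$, and its elements have compact
support as elements of $L^2(m)$. Each compactly supported $f\in L^2(m)$ lies in
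the closure of $\chi_N\cA^W$ for some $N$.

{\bf (ii)} For $p\in\cA^W$ there is an $l$ such that $p(Y)$ maps $\chi_N\cA^W$
into $\chi_{N+l}\cA^W$. The induced linear map on $\cA^W$ depends continuously
on the parameters.
\end{lem}
\begin{proof}
{\bf (i)} By \eqref{cut} the measure $\chi_N^2\,m$ has compact support, so the
polynomials are dense in its $L^2$-space. For large $N$ the function $\chi_N$
has no zeros on a given compact set.

{\bf (ii)} The function $\chi_N/(1-q/e_Nx_1)$ is $s_0$-invariant and lies in
$\chi_{N+1}\cA$. By \eqref{T0}, $T_0$ therefore maps $\chi_N\cA$ into
$\chi_{N+1}\cA$. The other $T_j$ preserve $\chi_N\cA$. All these maps depend
continuously on the parameters.
\end{proof}

\begin{thm}[Plancherel theorem]\label{plancherel}
Let the parameters be admissible, and let $k$ be given by \eqref{k}. The
transform \eqref{Fsym}, defined on the compactly supported functions in
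$L^2(m)$, extends to an isomorphism $\cF:L^2(m)\to L^2(\wt m)$. It satisfies
\[
\int|\cF f|^2\,d\wt m=k\int|f|^2\,dm,\qquad\cF^{-1}=k^{-1}\wt\cF.
\]
Furthermore, $\cF(p(Y)f)=p\cdot\cF f$ for $p\in\cA^W$ and $f\in\cS_c$.
\end{thm}
\begin{proof}
Let $f=\chi_Nh$ with $h\in\cA^W$. Suppose first that the parameters are
generic. Then $\cF(p(Y)f)=p\cdot\cF f$ by proposition \ref{intertwine} and
lemma \ref{square}. By theorem \ref{growth} and proposition
\ref{mprop}{\bf (ii)} we may apply Fubini's theorem. As $K$ is real on the
support, theorem \ref{inversion} gives
\begin{equation}\label{parseval}
\int|\cF f|^2d\wt m=\int(\wt\cF\cF f)\,\overline{f}\,dm=k\int|f|^2dm.
\end{equation}

Now let generic parameters converge to given admissible ones, with $N$ and $h$
fixed. By \eqref{cut} and lemma \ref{conv}, the right-hand side of
\eqref{parseval} converges, and $\cF f$ converges uniformly on compact sets. By
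lemma \ref{core}{\bf (ii)} the same holds with $f$ replaced by $p(Y)f$. So the
intertwining property passes to the limit, and
\[
\int m_{\omega_1}(\gamma)^2\,|(\cF f)(\gamma)|^2\,d\wt m(\gamma)=
k\int|m_{\omega_1}(Y)f|^2\,dm
\]
stays bounded. On the support of $\wt m$ the numbers $\gamma_i+\gamma_i^{-1}$
are real and bounded from above, so $|m_{\omega_1}(\gamma)|\to\infty$ uniformly
as $\|\gamma\|\to\infty$. The measures $|\cF f|^2\,\wt m$ are therefore tight.
By proposition \ref{mprop}{\bf (i)} the left-hand side of \eqref{parseval}
converges to the corresponding integral for the limit parameters.

Thus $k^{-1/2}\cF$ is isometric on $\cS_c$ for all admissible parameters. By
lemma \ref{core}{\bf (i)} it extends to an isometry on $L^2(m)$, which is given
by the integral for compactly supported functions. The same is true for
$k^{-1/2}\wt\cF$. These two isometries are adjoint to each other, by Fubini's
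theorem on compact sets. So they are unitary and mutually inverse.
\end{proof}

Recall that $m_{\omega_r}(Y)$ acts on $\cO^W$ as $\Pi_d\,D_r\,\Pi_d^{-1}$.

\begin{cor}[Spectral resolution]\label{spectral}
The operators $\Pi_d\,D_r\,\Pi_d^{-1}$ \textup{(}$r=1,\ldots,n$\textup{)} on
$\cS_c$ have strongly commuting self-adjoint extensions in $L^2(m)$, which
$\cF$ carries to multiplication by $m_{\omega_r}$ in $L^2(\wt m)$. Their joint
spectrum has multiplicity one. For generic parameters the operators are
essentially self-adjoint on $\cS_c$.
\end{cor}
\begin{proof}
The first two statements follow from theorem \ref{plancherel}, since the
$m_{\omega_r}$ separate the $W$-orbits. Let the parameters be generic. By lemma
\ref{cutoff} the space $\cS_c$ is dense in $\cS^W$. So the domain of the
closure of each operator contains $\cS^W$. By theorem \ref{inversion} we have
$\cF\cS^W\supset\wt\cS_c$. This is a dense invariant space of analytic vectors
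for the multiplication operators, and hence a core.
\end{proof}

For generic parameters the spectrum thus consists of the torus $\mathbb{T}^n$
and of infinitely many components $\{\zeta\}\times\mathbb{T}^{n-r}$ for each
$r=1,\ldots,n$, all taken modulo $W$. The components with $r=n$ are atoms of
$\wt m$. They give square integrable eigenfunctions.

\begin{cor}[Orthogonality relations]\label{orth}
If $\gamma$ and $\gamma'$ are atoms of $\wt m$, then $K(\cdot,\gamma)\in
L^2(m)$ and
\[
\int K(x,\gamma)K(x,\gamma')\,dm(x)=
\delta_{\gamma,\gamma'}\,\frac{k}{\wt m(\{\gamma\})}.
\]
\end{cor}
\begin{proof}
Apply theorem \ref{plancherel} for $\wt\cF$ to the characteristic functions of
$\gamma$ and $\gamma'$.
\end{proof}

\begin{rem}
{\bf (i)} For generic parameters, $\wt m(\{\gamma\})$ is the $n$-fold residue
of the dual weight function. Corollary \ref{orth} is therefore the non-compact
counterpart of the description of the quadratic norms of the Koornwinder
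polynomials by residues in \cite[cor. 8.11]{S2}.

{\bf (ii)} For $n=1$ the statement of theorem \ref{plancherel} is the main
theorem of \cite{KS1}. The fourth Askey-Wilson parameter of that paper is our
$q/d$, and its measure is a multiple of $\Pi_d^2\,m$.

{\bf (iii)} We have not considered the limit transitions to big and little
$q$-Jacobi function transforms, nor an interpretation of $\cF$ on non-compact
quantum symmetric spaces of higher rank.
\end{rem}

\end{document}
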